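# The confluence classification for central-firing

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every irreducible root system we determine whether central-firing is confluent from the origin and from each fundamental weight. This settles the main conjecture of Galashin, Hopkins, McConville and Postnikov, with one correction: their conjectured family of exceptions $D_{4n+2}$ consists of $D_6$ alone. In types $A$ and $B$ we decide confluence from every dominant weight, and we disprove their conjecture on connected dominant weights in type $B$.

## 1. Introduction

Let $\Phi$ be an irreducible root system with Weyl group $W$, root lattice $Q$, Weyl vector $\rho$ and fundamental weights $\omega_i$, numbered as in Bourbaki. A *central-firing* move replaces a weight $v$ by $v+\alpha$, where $\alpha$ is a positive root orthogonal to $v$. Every firing sequence terminates, and a terminal weight is called an *outcome*. A weight is *confluent* if it has only one outcome. In type $A$ this process is Propp's labeled chip-firing on the line.

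Galashin, Hopkins, McConville and Postnikov asked which weights are confluent [GHMP, Question 1.3]. They conjectured the answer for $0$ and the fundamental weights [GHMP, Conjecture 7.1].

**Previous results.**

- Hopkins, McConville and Propp [HMP] proved that $0$ is confluent in $A_{2n-1}$ and $B_n$.
- The paper [GHMP] deduces confluence of $\omega_1,\dots,\omega_{n-1}$ in $B_n$. It proves the predicted non-confluence in type $A$, and for weights in $\rho+Q$ in the other simply laced types. It also verifies the conjecture by computer in rank at most 8.
- Klivans and Liscio [KL1] gave a second proof of the theorem of [HMP], and announced confluence of the middle fundamental weights of $A_{2n}$ in an accompanying poster. Their manuscript [KL2] reports further results on central-firing. I have not seen its full text and claim no priority for individual cases it may contain.
- Ayyer and Bényi [AB] characterized the labelings that sort when the chips fill an interval with one site doubly occupied.

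I know of no earlier proof of the classification in types $C$ and $D$, and no earlier criterion for general dominant weights.

**Theorem 1.** *Let $\omega$ be $0$ or a fundamental weight. Then $\omega$ is confluent if and only if $\omega\notin\rho+Q$, with exactly the following exceptions.*

1. *In $A_n$ the confluent ones are $0,\omega_1,\omega_n$ for odd $n$, and $\omega_{n/2},\omega_{n/2+1}$ for even $n$.*
2. *In $B_n$ the weight $\omega_n$ is confluent.*
3. *In $D_6$ the weight $0$ is not confluent.*
4. *In $G_2$ the weights $\omega_1,\omega_2$ are confluent.*

The conjecture had exception 3 for every $D_{4n+2}$ with $n\ge1$. In fact $0$ is confluent in $D_{10},D_{14},\dots$. We use the published computation [GHMP, Proposition 7.5] for the five exceptional systems, for $C_n$ with $n\le7$, and for $D_n$ with $n\le8$. Everything else is proved below.

Now let $\lambda$ be a dominant weight of $A_{N-1}$, written in $\mathbb Z^N$, or of $B_n$, written in the usual coordinates. All its outcomes lie in one $W$-orbit. Let $\mu$ be the dominant member of that orbit, which any single run of the process determines. Put
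$$M_r=\mu_1+\dots+\mu_r,\qquad \delta_r=M_r-(\lambda_1+\dots+\lambda_r)\ge0 .$$
Call $\lambda$ *indecomposable* if $\delta_r>0$ for $1\le r<N$ in type $A$, or for $1\le r\le n$ in type $B$. In §3.1 we show that the process always splits into independent indecomposable pieces. The next two theorems therefore cover all dominant weights in these types. Write $x_+=\max(x,0)$.

**Theorem 2.** *Let $\lambda$ be indecomposable in $A_{N-1}$. Then all differences $\mu_i-\mu_{i+1}$ equal $1$, except that possibly $\mu_a-\mu_{a+1}=2$ for one index $a$. Put $a=N$ if there is no such index. The weight $\lambda$ is confluent if and only if*
$$\mu_m-\lambda_m\le\delta_l+(l-a)_+\quad(m\le a,\ m<l\le N),\tag{A1}$$
$$\lambda_m-\mu_m\le\delta_l+(a-l)_+\quad(m>a,\ 0\le l<m-1).\tag{A2}$$

**Theorem 3.** *Let $\lambda$ be indecomposable in $B_n$. Then $\mu_i=n-i+\epsilon$ with $\epsilon\in\{\frac12,1\}$. The weight $\lambda$ is confluent if and only if*
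$$\mu_m-\lambda_m\le\delta_l\qquad(1\le m<l\le n).$$

Conjecture 7.8 of [GHMP] says that a dominant weight of $B_n$ is confluent whenever it is *connected*, meaning that the roots used in firing sequences from it span $\mathbb R^n$. Theorem 3 shows that $(3,3,3,3,2)$ is a counterexample. Besides the outcome $(5,4,3,2,1)$, it has the sequence
$$33332\to34322\to34331\to34421\to35321\to45221\to45311\to45320\to45321,$$
whose roots span $\mathbb R^5$.

The proofs build on three earlier ideas: following the first $k$ chips [HMP], trapping the process in a permutohedron [GHMP], and reading the last moves backwards [KL1].

## 2. Tools

Write $\Pi^Q(\nu)=\operatorname{conv}(W\nu)\cap(\nu+Q)$. We use two facts from [GHMP].

**(G1)** Firing terminates, and all outcomes of a weight lie in one $W$-orbit (Proposition 2.2 and Corollary 4.8).

**(G2)** If $\nu$ is strictly dominant, then $\Pi^Q(\nu)$ is closed under firing. If moreover $\nu-\rho$ is zero or minuscule, then all outcomes from $\Pi^Q(\nu)$ lie in $W\nu$ (Propositions 4.1 and 4.10, Lemma 4.12).

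If $v\perp\alpha$, then $v$ is the midpoint of $v+\alpha$ and its reflection. So $\operatorname{conv}(Wv)$ grows under firing, and every reachable state lies in $\operatorname{conv}(W\mu)$. A *history* is a firing sequence starting at $\lambda$.

**Chips.** We regard $v_i$ as the position of chip $i$. In types $B,C,D$ its *site* is $|v_i|$, and $\|v\|=\sum|v_i|$. Order the letters by
$$1<\dots<n<\bar n<\dots<\bar1,$$
and set $v_{\bar i}=-v_i$. Chip $i$ carries the letter $i$ if $v_i>0$ and the letter $\bar i$ if $v_i<0$. A chip with a smaller letter is *stronger*. Firing $e_i\pm e_j$ acts on two chips at a common site $x$, as follows.

- If $x\ge1$, the stronger chip moves outward to $x+1$ and the weaker moves inward to $x-1$.
- If $x=\frac12$, the stronger chip moves to $\frac32$ and the weaker changes sign.
- If $x=0$ and $i<j$, the result is $v_i=1$ and $v_j=\pm1$.

**Excess.** For a finite multiset $w$ of integers and an integer $T$, put
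$$E_T(w)=\max_I g(I),\qquad g(I)=\sum_{i\in I}w_i-\sum_{j=0}^{|I|-1}(T-j),$$
where the empty set is allowed. A *split* replaces two entries $x,x$ by $x+1,x-1$.

**Lemma 2.1.** *$E_T$ does not increase under splits or under decreasing entries.*

*Proof.* A split raises $g(I)$ only if $I$ contains the raised entry $a$ and not the lowered entry $b$, and then it raises $g(I)$ by 1. Before the split, $g(I-a)+g(I+b)=2g(I)+1$. So one of these two values was already at least $g(I)+1$. Decreasing entries cannot raise any $g(I)$. ∎

The numbers $-v_1,\dots,-v_k$ evolve by splits and decreases, and $E_{\lfloor k/2\rfloor}(0^k)=0$. This gives a bound from [HMP]: for $c\equiv\lambda_1 \pmod 1$,
$$\lambda_1,\dots,\lambda_k\ge c\ \Longrightarrow\ v_1,\dots,v_k\ge c-\lfloor k/2\rfloor\ \text{ at all times.}\tag{1}$$

**Lemma 2.2.** *In type $D$, suppose that at the end of a history the site $x$ has fired and is empty. For $x=\frac12$, replace "is empty" by "holds exactly one chip". Then the last firing at $x$ can be moved to the end of the history.*

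*Proof.* No neighboring site has fired since, because that would have added a chip to $x$. So the two chips involved have not moved since, and the firing commutes with all later ones. ∎

We may then *undo* this firing, that is, delete it from the reordered history.

An *inward pass* is a sequence of firings at consecutive decreasing sites, each made with exactly two chips present. After the first firing, these two chips are the one just received and the *resident* of the site. The chip sent inward is always the weakest participant so far. An *outward pass* is defined symmetrically, and it carries the strongest participant.

## 3. Dominant weights in types A and B

### 3.1 Decomposition

The sum $v_1+\dots+v_r$ never decreases and is at most $M_r$. If $\delta_r=0$, it is therefore constant. The process is then the product of a type $A$ process on the first $r$ chips and an independent process on the others. It is confluent exactly when both factors are. Repeating this reduces us to indecomposable $\lambda$.

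Suppose $\mu$ does not have the shape stated in Theorem 2 or 3. Then some $\mu'=\mu-e_i+e_j$ with $i<j$ (type $A$), or some $\mu'=\mu-e_i$ (type $B$), is strictly dominant. Indecomposability gives $\lambda\in\Pi^Q(\mu')$. Since $\mu\notin\Pi^Q(\mu')$, this contradicts (G2).

In type $A$, always firing the least and greatest labels at a position preserves dominance. So $\mu$ is an outcome. In type $B$, use the same rule at nonzero sites, and at site $0$ fire the short root of the least label. This preserves $v_1\ge\dots\ge v_{n-1}\ge|v_n|$. So some outcome has $v_m=\mu_m$ for all $m<n$.

### 3.2 Proof of Theorem 2

Put $\nu_i=\mu_1+1-i$. For $m\le a$, let $f_m(r)$ be the sum of the first $r$ terms of the sequence $\nu$ with $\nu_m$ deleted. This function is strictly concave, and it equals $M_r$ for $r<m$. Write $v(S)=\sum_{i\in S}v_i$. Condition (A1) says precisely that $v=\lambda$ satisfies
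$$v(S)\le f_m(|S|)\qquad\text{whenever } m\le a,\ m\notin S.\tag{2}$$

*Sufficiency.* We show that firing preserves (2). Let $r=|S|$. We may assume $r\ge m$, since $v(S)\le M_r$ always holds. Firing $e_i-e_j$ raises $v(S)$ only if $i\in S$ and $j\notin S$. If $j\ne m$, then before the move
$$2v(S)=v(S-i)+v(S+j)\le f_m(r-1)+f_m(r+1)<2f_m(r).$$
If $j=m$, then $i<m$ and
$$v(S)=v(S-i+m)\le f_i(r)<f_m(r).$$
In both cases (2) survives the move.

In an outcome, the set $S$ of the $m$ rightmost chips has $v(S)=M_m>f_m(m)$, so it contains $m$. By induction $v_m=\mu_m$ for all $m\le a$. The symmetry $v\mapsto(-v_N,\dots,-v_1)$ exchanges (A1) and (A2), so (A2) places the remaining chips.

*Necessity.* By symmetry, suppose (A1) fails for some $m,l$. Fire without using chip $m$ until the other chips have distinct positions $\sigma_1>\sigma_2>\cdots$. Then $\sigma_1\le\mu_1$ and
$$\sigma_1+\dots+\sigma_{l-1}>f_m(l-1).$$
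This forces $\sigma_m=\nu_m$, and hence $\sigma_i=\mu_i$ for all $i\le m$. None of these $m$ chips can fire again, since the $m$ largest coordinates would then sum to more than $M_m$. So chip $m$ does not end at $\mu_m$, and there is an outcome other than $\mu$. ∎

### 3.3 Proof of Theorem 3

Necessity is proved exactly as above, with sites in place of positions.

For sufficiency, let $S$ range over sets of letters containing no pair $i,\bar i$. The *slack* $\Delta(S)=M_{|S|}-v(S)$ is a nonnegative integer. Let $m\le n$ if $\epsilon=1$, and $m\le n-1$ if $\epsilon=\frac12$. We claim that at all times
$$\text{(I)}\ \ \Delta(S)\ge|S|-m+1\ \text{ if }m,\bar m\notin S,\qquad\quad \text{(II)}\ \ \Delta(S)\ge n-m+1\ \text{ if }\bar m\in S .$$
Together these give the bound in (I) whenever $m\notin S$. As in §3.2, every outcome then has $v_m=\mu_m$ for these $m$. When $\epsilon=\frac12$, the sign of $v_n$ is determined because $\sum v_i$ is conserved modulo 2. So the claim implies confluence.

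*The initial state.* Put $r=|S|$, and note that $\mu_m+\lambda_m\ge n-m+1$. If $r<m$, then (I) is trivial, and in (II) we have $\Delta(S)\ge\mu_r+\lambda_m$. If $r\ge m$, the hypothesis gives, for (I) and (II) respectively,
$$\Delta(S)\ge\delta_{r+1}-\mu_{r+1}+\lambda_m\ge r-m+1,\qquad \Delta(S)\ge\delta_r+2\lambda_m\ge\mu_m+\lambda_m .$$

*Preservation.* A short root $e_a$ can fire only if $\epsilon=1$. If $a\in S$, then $\Delta(S)=\Delta(S-a)+n-r+1$ before the move. This leaves a margin of 1 in (II), and also in (I), where $r<n$.

Any other move takes letters $a<b$ with $b\neq\bar a$ and $v_a=v_b$, and raises $v_a$ and $v_{\bar b}$. Up to replacing $(a,b)$ by $(\bar b,\bar a)$, the slack drops in two cases.

*Case 1: $a\in S$ and $b,\bar b\notin S$.* The slack drops by 1. The identity
$$2\Delta(S)=\Delta(S-a)+\Delta(S+b)+1$$
gives the required margin, unless $b=m$ in (I) or $a=\bar m$ in (II). In those cases $S-a+b$ has the same slack as $S$, and it satisfies the same kind of inequality with a smaller $m$.

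*Case 2: $a,\bar b\in S$.* The slack drops by 2. With $S'=S-a-\bar b$,
$$\Delta(S)=\Delta(S')+2(n-r)+1+2\epsilon .$$
This gives a margin of 2 in (I), and also in (II) if $\bar m\in S'$. Otherwise we may take $b=m$ and $a<m$. Then (I), applied to $S'$ and $a$, gives a margin of at least
$$(n-r)+(m-a)+2\epsilon-1 .$$

So a first violation requires $\epsilon=\frac12$, $r=n$, $a=m-1$ and $\Delta(S')=n-m$. Put $x=v_{m-1}=v_m$. If $x<0$, then $S'+\overline{m-1}+\bar m$ already violates (II). If $x\ge\frac32$, then $S'+m$ already violates (I). Hence $x=\frac12$.

Every letter of $S'$ has positive value, since otherwise changing its sign would violate (I). Thus $M_n-\|v\|=s+1$, where $s=n-m\ge1$. A firing at site $\frac12$ raises $\|v\|$ by 1, and no other firing changes it. It remains to exclude the following event in a complete history:

> the $(s+1)$-st last firing at site $\frac12$ involves chips $m-1$ and $m$, both positive.

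Suppose it occurs. Apply Lemma 2.2 to the outcome to undo firings at $\frac12,\frac32,\dots$, and repeat. This exhibits the last firings at site $\frac12$ as the ends of inward passes. Let the $u$-th last pass have $n_u$ participants, and put $n_0=n+1$. Just before that pass, its participants fill the first $n_u-1$ sites, with two on the outermost of these.

We have $n_u=n_{u-1}-1$, unless the undoing stops early at an empty site that has not fired. In that case call the pass *cut*. The empty site has then never been occupied. By dominance, the participants are the last $n_u$ chips, and no other chip has yet reached their sites.

Pass 1 is not cut, since otherwise $\delta_{n-n_1}=0$. A cut pass with $2\le u\le s+1$ includes chip $m-1$, so it has $n_u\ge s+2$. It follows that $n_u\ge3$ for $u\le s$, so the undoing can be continued through pass $s+1$. Chip $m$ is the weakest participant of that pass. Hence all its participants are positive and have labels at most $m$.

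Suppose one of these passes is cut, and let $u$ be the largest such index. Only $n_u-s$ of its participants have labels at most $m$. But pass $s+1$ uses $n_u-(s+1-u)>n_u-s$ of them, a contradiction.

So no pass is cut, and $n_{s+1}=m$. Just before pass $s+1$ we have
$$0<v_i\le m-\tfrac32\quad(i\le m),\qquad |v_i|\ge m-\tfrac12\quad(i>m).$$
Since $v_1+\dots+v_m$ never decreases, $\lambda_n\le m-\frac32$. Therefore $\min_{i>m}|v_i|$ rose at some earlier time from $m-\frac32$ to $m-\frac12$. That move required a chip $i\le m$ at position $-(m-\frac32)$. By (1) with $c=\frac12$, this forces $m=2$.

For $m=2$, the nondecreasing quantities $v_1$ and $v_1+v_2$ still have their least possible values $\frac12$ and $1$. So neither chip was ever negative, a contradiction. ∎

## 4. Integer weights in type D

This section proves the main case of Theorem 1.

**Proposition 4.1.** *In $D_n$ with $n\ge9$, let $\lambda=(1^i,0^{n-i})$, where $0\le i<n$ and $i\equiv\binom n2+1 \pmod 2$. Then the only outcome of $\lambda$ is $\mu=(n,n-2,n-3,\dots,1,0)$.*

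By (G2), every outcome lies in $W\mu$. Fix $1\le k<n$ and put $s=n-k$. Call chips $1,\dots,k$ *marked* and the other $s$ chips *white*. A marked chip is *red* when its position is positive and *blue* when its position is negative. At a nonzero site, red is stronger than white, and white is stronger than blue.

We must show that the marked chips end red, on the $k$ outermost occupied sites. Note that $\|v\|$ rises by 2 at each firing of site $0$ and is otherwise constant.

### 4.1 Estimates valid in every reachable state

**Lemma 4.2.** *Let $k\ge2$ and let $c\ge0$ be an integer. The multiset of sites of the non-red chips satisfies*
$$E_{s+c}\le\Big(\binom k2-\lambda_1-cn\Big)_+ .$$

*Proof.* Let $\ell_1\le\dots\le\ell_s$ be the white sites. Let $w$ consist of the numbers $-v_i$ for $i\le k$ and $\max(\ell_j,j)$ for $j\le s$.

We check that $w$ evolves by splits and decreases. This is clear for moves between marked chips. In any other move, an entry can rise only when the white chip of greatest index $j$ at a site $x\ge j$ moves outward. Its partner is blue or white, and the partner's entry drops from $x$ to $x-1$. So the move is a split.

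Initially, after sorting, $w$ is entrywise at most $(s,\dots,1,0^{k-1},-\lambda_1)$. The differences between this sequence and $s+c,s+c-1,\dots$ are weakly increasing, with total $\binom k2-\lambda_1-cn$. Their partial sums are therefore largest at an endpoint. Now apply Lemma 2.1. ∎

**Lemma 4.3.** *If a reachable state has $R$ red chips, then*
$$\|v\|\le\binom{s+R+1}2+\binom{R+2}2-1.\tag{3}$$
*If $R\le2$, then also*
$$\|v\|\le\binom{s+R}2+(R+1)^2.\tag{4}$$

*Proof.* We begin with a counting principle. Suppose a collection of chips on sites $\ge x$ evolves by splits, outward steps of single chips, and entries of new chips. A chip sent to $x-1$ is discarded. If the collection now has $h$ chips, then:

- site $x$ has fired at most $\binom{h+1}2$ times;
- the number of chips that have ever belonged to the collection is at most $h+\binom{h+1}2$, and is at most $\binom{h+1}2$ immediately after an entry.

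The second statement follows from the first, applied now or just before the entry. The first follows by downward induction on $x$. Indeed, each firing at $x$ is an entry for the subcollection on sites $\ge x+1$. Immediately after the last such firing, that subcollection had at most $h$ chips.

Apply this to the red chips. The number of initial reds plus the number of times a chip has turned red is at most
$$K=R+\binom{R+1}2=\binom{R+2}2-1 .$$

Let $\chi$ count the times a chip has turned blue. Each such move also turns a chip red, so $\chi\le K$. Let $\eta$ count the firings at site 1 that involve no blue chip. Let $Y$ be the current number of non-blue chips on sites $\ge1$. Checking each kind of move gives
$$\|v\|=\eta+\chi+Y.\tag{5}$$

Next take the multiset of sites of the red and white chips, delete one copy of the least white site, and keep the entries $\ge2$. This collection evolves as the counting principle requires. In particular, a firing that sends an innermost white chip inward appears as an outward step of its partner. Each firing counted by $\eta$ is an entry. So $\eta\le\binom{h+1}2$, where $h$ is the size of the collection just after the last such firing.

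No chip has ceased to be red since that firing, so $h\le s-1+R$. Together with $Y\le s+R$, this proves (3).

Now let $R\le2$. There were never $R+1$ reds simultaneously on sites $\ge2$. Otherwise the negatives of the $R+1$ largest marked coordinates would have had $E_{-1}=0$. By Lemma 2.1, these coordinates would have stayed positive.

Consider the moment just after the last firing of two white chips at site 0, and use primes for quantities at that moment. Those two chips were already at 0 just after the last firing counted by $\eta'$. So $\eta'\le\binom{s+R-1}2$.

Each of the $Z$ later firings at 0 turns a chip red. Hence $\chi'+Z\le K$ and $R'+Z\le K$. By (5),
$$\|v\|\le\eta'+\chi'+s+R'+2Z\le\binom{s+R-1}2+s+2K,$$
which is (4). If two white chips never fired at 0, then $\|v\|\le s+2K$ directly. ∎

**Lemma 4.4.** *If $k\in\{2,3\}$, the white sites always satisfy $E_s\le k-2$.*

*Proof.* We have $E_s=\max_j\sum_{i\ge j}(\ell_i-i)$, where the empty sum is allowed. Initially this is 0. By (1), blue chips lie on site 1. So $E_s$ can rise only when a white chip moves from 0 to 1, or is moved from 1 to 2 by a blue chip.

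After such a rise, the shortest maximizing tail starts with $\ell_j>j$ and contains an entry at most 2. Hence $j=1$ and $\ell_1=2$. So the move involved a blue chip, it raised $E_s$ by 1, and now $\sum\ell_i=\binom{s+1}2+E_s$.

The white coordinates initially lie in $\Pi^Q(\rho+le_1)$ for the root system $D_s$, with $l\in\{0,1\}$. By (G2) this remains true if we increase $l$ by 1 at each move between a marked and a white chip. So at least $s$ such moves have occurred when $E_s$ first equals 1.

Each of these moves raises $v_1+\dots+v_k$. Thus $\|v\|\ge\binom{s+1}2+s+1$, from just before the first rise onward. Since $s\ge6$, inequality (4) gives $R\ge2$ throughout that period.

For $k=2$ this contradicts the presence of a blue chip. For $k=3$ the first rise removes the only blue chip. No new one can appear, because that would require two marked chips at 0. ∎

### 4.2 A normal form for histories

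Call a state *regular* if it satisfies the following two conditions.

- It is *full*, with one chip on each of the sites $0,1$, or *hollow*, with two chips on site 0 and none on site 1.
- The occupied sites $\ge2$ form an interval starting at 2, and at least one of them holds several chips.

Let $y\ge2$ be the least of the latter sites holding several chips. Define the *clock* by
$$t=\|v\|-\binom{n-1}2\ \text{ (full)},\qquad t=\|v\|-\binom{n-1}2+1\ \text{ (hollow)}.$$
Modulo 2, we have $t\equiv n$ in full states and $t\equiv n+1$ in hollow states.

List the sites of the chips beyond site 1 as $z_2\le\dots\le z_{n-1}$. The numbers $z_i-(i-1)$ sum to $t-1$. Hence
$$z_i-(i-1)=1\ \ (i\le y),\qquad z_i-(i-1)\le0\ \ (i>y),\qquad \sum_{i>y}\big(z_i-(i-1)\big)=t-y.\tag{6}$$
In particular,
$$y\ge t,\qquad z_{y+j}\ge t+j-1\quad(j\ge1).\tag{7}$$

**Lemma 4.5.** *A history ending in a regular state can be reordered as follows.*

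*(a) If the state is hollow, the history ends with an inward pass $y-1,\dots,1$. If $y\ge3$, this pass starts from a full state with clock $t-1$.*

*(b) If the state is full and $t\ge3$, the history ends in one of two ways.*

- *(b1) It ends with a nonempty sequence of firings at sites $>y$, starting from a full state with clock $t$.*
- *(b2) Starting from a hollow state with clock $t-1$, it ends with a firing at $0$, an outward pass $1,\dots,x-1$, an inward pass $z,\dots,x+1$, and a firing at $x$. Here $1\le x\le y$, either pass may be empty, and $z=y-1$ if $x<y$.*

*Proof.* Initially site 0 is occupied and no chip lies beyond site 1. So an empty site with chips beyond it has fired, and Lemma 2.2 applies to it. For (a), undo the firings at $1,2,\dots,y-1$.

For (b), let $x$ be the site of the last firing. We have $x\ge1$, because site 1 holds only one chip. Let $z+1$ be the first multiply occupied site beyond $x$, or the outermost occupied site if there is none. Undo $x$, and then $x+1,\dots,z$.

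If $x>y$, let $w$ be the last multiply occupied site below $x$, and undo $x-1,\dots,w+1$. This gives (b1). If $x\le y$, undo $x-1,\dots,1,0$. This gives (b2). In both cases, every site after $x$ in these lists is empty when its firing is undone. ∎

### 4.3 Witnesses

Assume $k\ge4$ in this subsection. Put $X_0=0$ for full states and $X_0=1$ for hollow states. A *witness* in a regular state is a pair of integers $(X,p)$ such that:

- $X_0\le X\le X_0+s-1$, and the *depth* $d=t-X$ is at least 1;
- $p\ge2$, and at least $p$ marked chips have $v_i\le X$;
- $2p+d\ge k+3$, relaxed to $2p+d\ge k+2$ when $X=X_0$.

A witness records that marked chips are lagging behind. We will trace it backwards in time until it contradicts the estimates of §4.1.

Since $X<y$, exactly $X+1$ chips lie on sites $\le X$. So the number of non-red chips beyond site $X$ is at least
$$q=s+p-X-1.$$
We have $q\ge1$ always, and $q\ge2$ in full states.

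**Lemma 4.6.** *Let $(X,p)$ be a witness in a reachable regular state.*

1. *If the state is hollow and $X=1$, then $d\ge3$.*
2. *If $X>X_0$, $s\ge3$ and $q\ge2$, then $d\ge3$.*
3. *Suppose $d\ge3$ and site $y$ holds a red chip. Then at least one of the sites $X+1,\dots,y-1$ holds a non-red chip. If the state is full, at least two do.*

*Proof.* (1) Suppose $d\in\{1,2\}$. We have $d\equiv n\pmod2$ and $\|v\|=\binom{n-1}2+d$. Put $\beta=k-R\ge p$, so that $R\le\beta+d-2$.

If $\beta=2$, then $k=4$ and $R=d=2$. Inequality (4) gives $n\le9$, which is impossible because $n$ is even.

If $\beta\ge3$, inequality (3) reads
$$d+\sum_{i=s+R+1}^{n-2}i\ \le\ \sum_{i=2}^{R+1}i .$$
Apart from $n-2$, the left sum has $\beta-3\ge R-d-1$ terms, each larger than $R+1$. They dominate the terms $i\ge d+3$ on the right. Thus $d+n-2\le2+\dots+(d+2)$. For $d=1$ this gives $n\le6$. For $d=2$ it gives $n\le9$ with $n$ even. Both are impossible.

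(2) Suppose $d\in\{1,2\}$, and put $c=\lfloor k/2\rfloor-1\le p-2$. By (6), the sites of any $q$ chips beyond $X$ sum to at least
$$X+(X+1)+\dots+(X+q-1)+d .$$
Since $X+q-1=s+p-2$, the non-red chips satisfy
$$E_{s+c}\ge d+q(p-2-c)\ge k-1-2c .$$
This is 1 for even $k$ and 2 for odd $k$.

On the other hand, $n\ge\max(k+3,9)$. For even $k$ we get $\binom k2-cn\le3-k<0$. For odd $k\ge7$ we get $\binom k2-cn\le(9-k)/2\le1$. For $k=5$ we get $\binom k2-cn=10-n\le1$. Each case contradicts Lemma 4.2.

(3) Suppose not. Put $q'=q$ if the state is hollow and $q'=q-1$ if it is full. Then at least $q'\ge1$ non-red chips lie on sites $\ge y$. Because a red chip also lies at $y$, (7) shows that the $j$-th of them has site at least $t+j-1$.

Define $c$ by $s+c=t+q'-1$. Thus $c=p+d-2$ in the hollow case and $c=p+d-3$ in the full case. In both cases $c\ge2$ and $E_{s+c-1}\ge q'$. Lemma 4.2 gives
$$q'\le\binom k2-\lambda_1-(c-1)n.\tag{8}$$

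This is impossible if $2c\ge k+1$, which always holds in the hollow case. In the full case $2c\ge k-1$, so two possibilities remain.

If $2c=k$, then (8) gives $q'+(s-1)(k/2-1)\le1$. Hence $s=q'=1$, so $X=0$ and $p=2$. Then $k/2=d-1\ge k-3$, which gives $n\le7$, a contradiction.

If $2c=k-1$, then $X=0$, $d=t=3$ and $p=c$. Both $n$ and $k$ are odd, so $s$ is even. Now (8) reads $(s-1)(k-1)\le6-2\lambda_1$. As $n\ge9$, this forces $s=2$, $k=7$ and $\lambda=0$. But $\lambda=0$ has the wrong parity for $n=9$. ∎

**Lemma 4.7.** *No reachable regular state has a witness of depth at least 3.*

*Proof.* Take a shortest history ending in such a state, with witness $(X,p)$, and apply Lemma 4.5. Note that $X\le y-3$.

Suppose the state is hollow. If the final pass sent a red chip inward from $X$, then all participants up to that point were red. They would now occupy sites $X+1,\dots,y$, contrary to Lemma 4.6(3). So that chip is not red. It follows that $(X-1,p)$ is a witness of the same depth before the pass, contradicting minimality.

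In case (b1), the earlier state has the same witness, again contradicting minimality.

It remains to treat (b2). Let $H$ be the earlier hollow state, and let $P(w)$ count the marked chips with $v_i\le w$ in $H$.

*Step 1. If the firing at $0$ involves two white chips, then $H$ has fewer than $p-\min(X,1)$ blue chips.*

Apply Lemma 4.5(a) to $H$. Its final pass delivered a white chip to 0, so that pass had no blue participant. If $H$ has $b\ge1$ blue chips, then (7), applied to $H$, puts one of them at a site at least $t+b-2$. For $b\ge p-\min(X,1)$, this is at least $p+d-2>k/2$, contrary to (1).

*Step 2. If $x\le X$, then $P(X)\ge p$. If also $X\ge2$, then $P(X-1)\ge p$.*

The chip sent inward from $X+1$ is not red. Otherwise the inward pass would leave reds on $X+2,\dots,y$, contrary to Lemma 4.6(3). Hence $P(X)\ge p$.

Suppose $X\ge2$ and $P(X-1)<p$. Then $P(X-1)=p-1$, the resident of site $X$ is red, and no red chip is sent outward from $X$. So the resident does not fire. This means that $x=X$ and that the chip arriving from $X-1$ is not red.

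Consequently no red chip lay on sites $1,\dots,X-1$ after the firing at 0. That firing therefore involved two white chips, and $H$ has $p-1$ blue chips. This contradicts Step 1.

*Step 3. If $x>X$, then $P(X+1)\ge p+1$.*

We first show that the firing at $X$ sends a red chip to $X+1$. If it does not, no red chip lay on sites $1,\dots,\max(X,1)$ after the firing at 0, and that firing involved two white chips. The marked chips that finally have $v_i\le X$ are then the blue chips and at most one red chip arriving from $X+1$. For $X=0$ no such red arrives, because site 1 never holds two reds. This contradicts Step 1.

So just after site $X$ fires, site $X+1$ holds two chips, at least one of them red. If $P(X+1)\le p$, the final count can reach $p$ only if exactly one of them is red and site $X+1$ later sends a red chip inward. That requires a second red chip to arrive from $X+2$ in the inward pass. The final state then has reds on $X+2,\dots,y$, contrary to Lemma 4.6(3).

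*Step 4.* Steps 2 and 3 give a witness in $H$, as follows.

- If $X=0$, take $(1,p+1)$, of depth $d-2$.
- If $X=1$, take $(1,p)$, of depth $d-1$. When $x>1$, use $P(1)\ge P(2)-1$.
- If $X\ge2$ and $x\le X$, take $(X-1,p)$, of depth $d$.
- If $X\ge2$ and $x>X$, take $(X+1,p+1)$, of depth $d-2$. Here $s\ge3$, and $q\ge2$ is unchanged.

By Lemma 4.6(1) and (2), the new witness has depth at least 3 in every case. This contradicts minimality. ∎

### 4.4 Proof of Proposition 4.1

An outcome has sites $n,n-2,\dots,1,0$. By Lemma 2.2 we can undo the firings at $n-1,\dots,1,0$, and then those at $1,\dots,n-2$. So, after reordering, every complete history passes through a full state $F$ with sites
$$n-2,\ n-2,\ n-3,\ \dots,\ 1,\ 0$$
and clock $n-2$. From $F$ it ends with an inward pass $n-2,\dots,1$, a firing at 0, and an outward pass $1,\dots,n-1$.

We claim that in $F$ at most one marked chip has $v_i\le s-1$. This is trivial for $k=1$. For $k\ge4$, two such chips would make $(s-1,2)$ a witness of depth $k-1\ge3$, contrary to Lemma 4.7. For $k\in\{2,3\}$, two of the $k$ chips on sites $\ge s$ would be non-red, and hence white by (1). They would give $E_s\ge k-1$, contrary to Lemma 4.4.

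After the inward pass, at most one marked chip has $v_i\le s$. Indeed, a red chip is sent inward from site $s$ only if all $k$ chips on sites $\ge s$ were red. If $F$ has a blue chip, it is the weakest chip and is carried to 0.

The firing at 0 therefore involves at most one marked chip, and it leaves no blue chip. If a red chip lies on sites $1,\dots,s$, the outward pass carries it past site $s$. Thus all marked chips end with $v_i\ge s$.

This holds for every $k<n$, so the outcome is $\mu$. ∎

## 5. Proof of Theorem 1

**Type $A_{N-1}$.** The case $N=2$ is trivial. Let $N\ge3$ and $\lambda=(1^i,0^{N-i})$ with $0\le i<N$. By (G2), the coordinates of $\mu$ are the integers in

- $[-r,r]\setminus\{-i\}$ if $N=2r$, where by symmetry we assume $i\le r$;
- $[-r,r+1]\setminus\{r+1-i\}$ if $N=2r+1$.

The differences $\mu_j-\lambda_j$ are weakly decreasing, have sum zero, and are not all zero. So $\lambda$ is indecomposable. If $\mu$ has no gap, (A1) fails for $m=1$, $l=N$.

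Otherwise let $g$ be the omitted value. In the notation of §3.2, (A1) says that
$$\sum_{j\le l,\ j\ne m}(\nu_j-\lambda_j)\ge0 .$$
The terms are weakly decreasing, so it suffices to check $m=1$, $l=N$. Together with the symmetric condition, this gives
$$\lambda_N\le\mu_1+\mu_N-g\le\lambda_1 .$$
This means $i\le1$ when $N=2r$, and $i\in\{r,r+1\}$ when $N=2r+1$, as claimed.

**Type $B_n$ and the spin weights of $D_n$.** In $B_n$ with $n\ge2$, let $\lambda$ be $0$ or a fundamental weight. By (G2), $\mu_j=n-j+\epsilon$. Thus $\lambda_j\le\mu_j$ for all $j$, and $\lambda_1<\mu_1$. So $\lambda$ is indecomposable and satisfies the criterion of Theorem 3.

On half-integer vectors, the $B_n$ and $D_n$ processes coincide. Hence $\omega_n$ is confluent in $D_n$, and so is $\omega_{n-1}$ by the diagram symmetry. Neither lies in $\rho+Q$.

The remaining weights in types $C$ and $D$ have the form $(1^i,0^{n-i})$.

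**Types $C_n$ and $D_n$, with $\lambda\notin\rho+Q$.** Proposition 4.1 covers $D_n$ for $n\ge9$. For $C_n$, append a coordinate $v_{n+1}=0$, as in the folding argument of [GHMP, §7.2]. Firing $2e_j$ is then simulated in $D_{n+1}$ by firing $e_j-e_{n+1}$ and then $e_j+e_{n+1}$. This embedding preserves stable states and the condition $\lambda\notin\rho+Q$. So Proposition 4.1 covers $C_n$ for $n\ge8$.

**Types $C_n$ $(n\ge3)$ and $D_n$ $(n\ge4)$, with $\lambda\in\rho+Q$.** By (G2), no chip ever passes the site $L=\rho_1$. Fire only at sites $\le L-2$ for as long as possible. Then all chips lie on sites $\le L-1$, and at most $n-2$ of them lie on sites $\le L-2$. Exactly $n-2$ would give $\|v\|=\|\rho\|-1$, which has the wrong parity.

So site $L-1$ holds at least three chips. Either of the two strongest can be sent to site $L$, where it stays. Thus $\lambda$ is not confluent.

The finitely many remaining root systems have rank at most 8. For them, the statement of Theorem 1 is exactly [GHMP, Proposition 7.5]. ∎
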